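\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bm}{\mathbf m}
\newcommand{\bw}{\mathbf w}
\newcommand{\bone}{\mathbf 1}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\pagestyle{plain}

\title{Chiral differential operators on Fano complete intersections and the instanton differential}
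\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the cohomology of chiral differential
operators on the punctured cone over any smooth Fano weighted complete
intersection. It is built from two copies of one self-dual vertex
superalgebra, the second twisted by spectral flow. If the first
Pontrjagin class vanishes, the dimension $n$ is at least $3$ and the
index is $r$, then the cohomology of every chiral line bundle, with any
regular singular central character, consists of two isomorphic halves
$r-1$ degrees apart. The cohomology vertex algebra then has, up to a
scalar, exactly one derivation with the degree and weight of an
instanton, and this derivation is acyclic. We also prove a sharp
Kodaira-type theorem: the chiral half-canonical bundle has no cohomology
in conformal weights below $(n+1)/8$.
\end{abstract}

\maketitle

\section{Introduction}

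\subsection{Cones}
Sheaves of chiral differential operators (CDO) were introduced in
\cite{MSV,GMS,BD}. On a projective manifold their Euler characters are
given by the Riemann--Roch formula. The individual cohomology groups are
much harder, and what is known about them comes largely from
representation theory. The model case is the projective line. Arakawa,
Chebotarov and Malikov \cite{ACM} attach to $\cO(k)$ a module
$\cO(k)^{ch}$ over an algebra of twisted chiral differential operators
(TCDO), and prove that
\begin{equation}\label{line}
H^1(\PP^1,\cO(k)^{ch})\simeq H^0(\PP^1,\cO(k)^{ch}),
\end{equation}
with a shift of conformal weight by $k+1$; the case $k=0$ is in
\cite{MSV}. The proof identifies both sides as $\widehat{sl}_2$-modules.
Other flag manifolds were taken up, by similar means, in \cite{AM}.

Witten \cite{W} suggested a reason for (\ref{line}) that does not involve
a group. The cohomology of a CDO should carry a further differential,
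produced by rational curves (instantons), and on $\PP^1$ this
differential should be acyclic. Tan and Yagi \cite{TY,Y} extended the
physical argument to manifolds containing a rational curve with trivial
normal bundle. They also related it to the conjecture of H\"ohn and Stolz
\cite{St}, by which the Witten genus of a string manifold of positive
Ricci curvature is zero. On a Fano manifold of index $r$, a line should
contribute an operator that lowers cohomological degree by $r-1$ and
conformal weight by $r/2$. If $r>2$, no rational curve has trivial normal
bundle. It is then not even clear that there is a class in $H^{r-1}$ for
such an operator to send to $1$.

In this paper we construct the differential, and prove that it is
acyclic, for all Fano complete intersections. These are far from
homogeneous, and their index can be arbitrarily large.

It is convenient to work on the punctured affine cone $U$, which always
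carries a CDO. As an example take a conic, so that
$U=(\C^2\setminus 0)/\pm1\subset\C^3$. Many chiral differential operators
on $U$ are restrictions of operators on $\C^3$ that are, in a suitable
sense, tangent to the cone. The $1$-form
\begin{equation}\label{conic}
\theta=u\,dv-v\,du
\end{equation}
is not. It turns out to be the only exception, in the sense that $1$ and
$\theta$ generate $H^0(U,\cD^{ch}_U)$ as a module over the tangent
operators.

In general, let $X$ be a smooth complete intersection of dimension $n$ in
a weighted projective space, with $K_X=\cO(-r)$. The role of tangent
operators is played by a graded vertex superalgebra $V=\oplus V^i$, the
cohomology of the chiral Koszul complex of the equations of $X$. Let
$V^\sigma$ be $V$ with its module structure twisted by spectral flow
along the Euler vector field. We prove the following.

\bigskip
{\it If $X$ is Fano, there are short exact sequences
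\[
0\to V^i\to H^i(U,\cD^{ch}_U)\to (V^\sigma)^{i+1-r}\to 0 .
\]
The algebra $V$ lives in degrees $0\le i\le n+1-r$, and $V^i$ is dual to
$V^{n+1-r-i}$. For any $r$ the space $H^*(U,\cD^{ch}_U)$ carries a
natural differential of degree $1-r$, and this differential is acyclic if
and only if $X$ is Fano.}
\bigskip

There is a version for a product of $\rho$ projective spaces, with
$2^\rho$ copies of $V$.

The proof rests on two observations. First, the arcs in the cone that
start at the vertex form another copy of the space of all arcs. This
gives a long exact sequence, whose connecting map goes from $V^\sigma$ to
$V$. Second, the connecting map is determined by a single class of degree
$r$, and this class can be computed in the ordinary Koszul complex of the
arc space, which has nothing in positive degrees.

Several ingredients are not new. Chiral Koszul complexes go back to
Borisov \cite{B}; see also \cite{MS2}. Gorbounov and Malikov \cite{GM}
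combined them with spectral flow to study Calabi--Yau hypersurfaces. The
self-embedding of an arc space is the starting point of Arkhipov and
Kapranov \cite{AK}, and an instanton differential for the chiral de Rham
complex of a projective space is in \cite{MS1}. For a single quadric,
Aisaka and Arroyo \cite{AA} compared Koszul cohomology with sheaf
cohomology and studied its self-duality. Arakawa, Dai and Song \cite{ADS}
have recently compared BRST reductions with global sections of CDOs on
quotients. What is new here, as far as we know, is the vanishing of the
connecting map and the structure theorems that follow from it.

\subsection{Modules}
Suppose now that $p_1(X)=0$ and $n\ge3$. For a complete intersection of
degrees $d_a$ in $\PP^{N-1}$ the first condition reads $\sum d_a^2=N$.
Then $X$ is Fano, $r$ is even, and $X$ itself carries a CDO and a TCDO.
By \cite{ACM}, there is a module $\cO(k)^{ch}_\chi$ for every central
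character $\chi(z)=k/z+\chi_{-1}+\chi_{-2}z+\cdots$. Put $s=n+1-r$; it is
less than $r-1$. We show that

\bigskip
{\it (i) $H^{i+r-1}(X,\cO(k)^{ch}_\chi)\simeq H^i(X,\cO(k)^{ch}_\chi)$
for $0\le i\le s$, and all other cohomology groups vanish;

(ii) $H^*(X,\cD^{ch}_X)=A\otimes\Lambda[\theta]$ as a vertex
superalgebra, where $A=H^{\le s}(X,\cD^{ch}_X)$ and $\theta$ is a central
class of degree $r-1$ and conformal weight $r/2$;

(iii) the chiralization of $K_X^{1/2}$ has no cohomology in conformal
weights below $(n+1)/8$, and this bound is attained if all degrees and
weights are odd.}
\bigskip

Assertion (i) is the counterpart of (\ref{line}). By (ii), every
derivation with the degree and weight of an instanton is a multiple of
$\partial/\partial\theta$. This is our reason for calling it the
instanton differential; we do not derive it from an integral over the
space of lines. Taking Euler characters in (i) recovers the vanishing of
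the Witten genus, which for complete intersections in $\PP^{N-1}$ is due
to Landweber and Stong \cite[sect.~6.3]{HBJ}.

One would like to know the same for every Fano manifold with $p_1=0$,
since that would settle the K\"ahler case of the H\"ohn--Stolz
conjecture. We have not been able to prove this. Our argument needs the
cone to be a complete intersection, see Remark~\ref{where}, and the
general case is left open.

\section{Preliminaries}

We work over $\C$. Vertex algebras are allowed to be superalgebras. The
field of a vector $v$ is $Y(v,z)=\sum v_{(l)}z^{-l-1}$, and $T$ is the
translation operator. Three gradings will occur: the {\em degree} is
cohomological, the {\em weight} is conformal, and the {\em charge} comes
from an action of $\C^*$.

\subsection{Chiral differential operators}\label{cdo}
A CDO on a smooth variety $Y$ is a sheaf of vertex algebras, graded by
non-negative weights, with weight $0$ component $\cO_Y$ and with the
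following Poincar\'e--Birkhoff--Witt property. It is filtered by the
number of vector fields, and the associated graded sheaf is the vertex
Poisson algebra of functions on the arc space $J_\infty T^*Y$
\cite{GMS,BD}. The weight $1$ component is an extension of $\cT_Y$ by
$\Omega^1_Y$, and the components of weights $0$ and $1$ generate. If
$\omega$ is a closed $1$-form, the derivation $\omega_{(0)}$ kills the
generators and is therefore zero. On a projective manifold with $b_3=0$
there is at most one CDO up to isomorphism \cite{GMS}.

\subsection{Twisted chiral differential operators}\label{tcdo}
We recall what we need from \cite[sect.~4.3.1 and Theorem~5.2]{ACM}. Let
$X$ be projective, with a CDO $\cD^{ch}_X$, and let $H^2(X,\C)$ be
spanned by the class of an ample line bundle $\cO(1)$. The universal TCDO
$\cD^{ch,tw}_X$ has a central element $\lambda$ of weight $1$. A local
trivialization $u$ of $\cO(1)$ identifies it with
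$\cD^{ch}_X\otimes\C[\lambda,T\lambda,\dots]$. Replacing $u$ with $gu$
changes this identification by
\begin{equation}\label{gluing}
\zeta\mapsto\zeta-\zeta(\log g)\,\lambda
\end{equation}
on lifts $\zeta$ of vector fields.

Let $\chi(z)=\sum_{l\le0}\chi_lz^{-l-1}$ with $\chi_0=k\in\ZZ$. Up to
isomorphism there is exactly one $\cD^{ch,tw}_X$-module that is generated
by the top component $\cO(k)$ and on which $\lambda(z)$ acts as
$\chi(z)$. We denote it by $\cO(k)^{ch}_\chi$. It is filtered by weight.
For $\chi=k/z$ it is graded, and we write $\cO(k)^{ch}$. Its Euler
character is
\[
\Eu(\cO(k)^{ch})=\Eu\Big(\cO(k)\otimes\bigotimes_{j\ge1}
\operatorname{Sym}_{q^j}(\cT_X\oplus\Omega^1_X)\Big).
\]
When $\cO(k)=K_X^{1/2}$ this is the Witten genus, up to a power of
$\prod(1-q^j)$.

\subsection{Complete intersections}\label{ci}
Let $\C^*$ act on $\C^N$ so that the coordinate $x_\alpha$ has charge
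$w_\alpha\ge1$. Let $f_1,\dots,f_M$ be homogeneous polynomials of charges
$d_a\ge1$, and let $U$ be their zero scheme in $\C^N\setminus0$. {\em We
assume throughout that $U$ is smooth of codimension $M$, that $\C^*$ acts
on it freely, and that $n=N-M-1\ge1$.} Write $\pi:U\to X=U/\C^*$. If all
$w_\alpha=1$, then $X$ is an arbitrary smooth complete intersection in
$\PP^{N-1}$. Put
\[
r=\sum w_\alpha-\sum d_a,\qquad
\kappa=\sum w_\alpha^2-\sum d_a^2,\qquad s=n+1-r .
\]
Then $K_X=\cO(-r)$, $p_1(X)=\kappa\,c_1(\cO(1))^2$ and
$r\equiv\kappa \bmod 2$. In particular $X$ is Fano if and only if $r>0$.
For $\ell\ge1$ let
\[
e_\ell=\#\{a:\ell\mid d_a\}-\#\{\alpha:\ell\mid w_\alpha\}.
\]

\begin{lem}\label{numerics}
We have $e_\ell\ge0$ for $\ell\ge2$. If $\kappa=0$ and $n\ge3$, then
$s\ge2$ and $r\ge2s$; in particular $s<r-1$.
\end{lem}

\begin{proof}
Let $\ell\ge2$. The linear subspace fixed by the $\ell$-th roots of unity
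does not meet $U$. Those $f_a$ with $\ell\nmid d_a$ vanish on it
identically. So the number of the remaining equations is at least the
dimension of the subspace, that is, $e_\ell\ge0$.

Write $d=\sum_{\ell\mid d}\varphi(\ell)$ and
$d^2=\sum_{\ell\mid d}\varphi_2(\ell)$, where $\varphi$ is Euler's
function and
$\varphi_2(\ell)=\varphi(\ell)\,\ell\prod_{p\mid\ell}(1+1/p)$. Since
$e_1=-(n+1)$,
\[
s=\sum_{\ell\ge2}e_\ell\varphi(\ell),\qquad
n+1-\kappa=\sum_{\ell\ge2}e_\ell\varphi_2(\ell).
\]
For $\ell\ge2$ one has $\varphi_2(\ell)\ge3\varphi(\ell)$. Hence
$\kappa=0$ gives $n+1\ge3s$, or $r\ge2s$. Moreover, $s=0$ would give
$n+1=0$, and $s=1$ would give $n+1=3$.
\end{proof}

\subsection{Free fields}\label{free}
Let $\mathfrak A$ be the associative superalgebra with even generators
$x_{\alpha,j},p_{\alpha,j}$ and odd generators $\xi_{a,j},\eta_{a,j}$,
$j\in\ZZ$, in which the only non-zero supercommutators are
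\[
[p_{\alpha,j},x_{\alpha,j}]=1,\qquad[\eta_{a,j},\xi_{a,j}]=1 .
\]
It is graded as follows.
\[
\begin{array}{c|cccc}
 &x_{\alpha,j}&p_{\alpha,j}&\xi_{a,j}&\eta_{a,j}\\ \hline
\text{degree}&0&0&-1&1\\
\text{charge}&w_\alpha&-w_\alpha&d_a&-d_a\\
\text{weight}&j&-j&j&-j
\end{array}
\]
The component of degree $i$, charge $k$ and weight $j$ of a graded space
$P$ is denoted $P^i_{k,j}$. The Fock module
\[
F=\C[x_{\alpha,j},\xi_{a,j}:j\ge0]\otimes
\C[p_{\alpha,j},\eta_{a,j}:j<0]
\]
is a vertex algebra, generated by the fields
\begin{gather*}
x_\alpha(z)=\sum x_{\alpha,j}z^j,\qquad
p_\alpha(z)=\sum p_{\alpha,j}z^{-j-1},\\
\xi_a(z)=\sum\xi_{a,j}z^j,\qquad
\eta_a(z)=\sum\eta_{a,j}z^{-j-1}.
\end{gather*}
The spaces $F_{k,j}$ are finite-dimensional. The first tensor factor of
$F$ is a commutative vertex subalgebra, which we denote by $K$. The Euler
current
\[
J(z)=\sum w_\alpha:\!x_\alpha(z)p_\alpha(z)\!:
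+\sum d_a:\!\xi_a(z)\eta_a(z)\!:
\]
satisfies $J_{(0)}J=0$ and $J_{(1)}J=-\kappa$, and $J_{(0)}$ is the
charge operator.

For $\bm=(m_\alpha)\in\ZZ_{\ge0}^N$ define $F^{\bm}$ by replacing, in the
formula for $F$, the factor $\C[y]$ with $\C[y^{\pm1}]/\C[y]$ for each
variable $y=x_{\alpha,j}$ with $0\le j<m_\alpha$. This is again a Fock
module. In particular it is an irreducible $\mathfrak A$-module and a
module over the vertex algebra $F$. In the same way we define
$K^{\bm}\subset F^{\bm}$. We write $|\bm|=\sum m_\alpha$,
$\bone=(1,\dots,1)$ and $\bw=(w_1,\dots,w_N)$.

\section{The chiral Koszul complex}

\subsection{Definition}
Write $f_a(x(z))=\sum f_{a,j}z^j$ and set
\[
D=\operatorname{Res}_z\sum_af_a(x(z))\eta_a(z)=\sum_{a,j}f_{a,j}\eta_{a,j}.
\]
This operator acts on every $F$-module, has degree $1$, and preserves
charge and weight. It is a derivation of $F$, and $D^2=0$. Define
\[
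V=H^*(F,D).
\]
The field under the residue has charge $0$ and has no double contraction
with $J(z)$. Hence $DJ=0$, and $J$ defines an element of $V^0$. The
subalgebra $K$ is a subcomplex. It is the usual Koszul complex of the
equations of the arc space of the cone, and
\begin{equation}\label{connective}
K^i=0\quad\text{for }i>0 .
\end{equation}

Localizing $F$ and $K$ with respect to the variables $x_{\alpha,0}$, as
in \cite{MSV}, we obtain sheaves of differential graded vertex algebras
$\cK\subset\cF$ on $\C^N$. They are also complexes of free $\cO$-modules,
bounded in each weight. The following is a standard fact,
cf.~\cite{B,MS2}.

\begin{prop}\label{sheaf}
Over $\C^N\setminus0$ the complex $\cF$ has a single cohomology sheaf. It
lies in degree $0$, is supported on $U$, and is a CDO on $U$.
\end{prop}

\begin{proof}
Filter $\cF$ by the total number of variables $p$ and $\eta$. The
filtration is finite in each weight, and $D$ preserves it. On the
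associated graded sheaf $D$ is the derivation that commutes with $T$ and
is given by
\[
x_\alpha\mapsto0,\qquad \eta_a\mapsto0,\qquad \xi_a\mapsto f_a,\qquad
p_\alpha\mapsto-\sum_a\frac{\partial f_a}{\partial x_\alpha}\eta_a .
\]
Where some $f_a$ is invertible, $1$ is exact and there is no cohomology.
Near a point of $U$, extend $f_1,\dots,f_M$ to a system of \'etale
coordinates, and let $p'_1,\dots,p'_N$ be the conjugate momenta. Then
$p'_a\mapsto-\eta_a$ for $a\le M$, and the other momenta are closed. The
pairs $(T^jp'_a,T^j\eta_a)$ and $(T^j\xi_a,T^jf_a)$ cancel in cohomology.
What remains is the algebra of functions on $J_\infty T^*U$, in degree
$0$. The assertion follows.
\end{proof}

We denote this CDO by $\cD^{ch}_U$.

\subsection{Arcs through the vertex}\label{arcs}
If all $w_\alpha=1$, this subsection can be skipped.

\begin{lem}\label{order}
Let $L\supset\C$ be a field, and let $x(t)\in tL[[t]]^N$ satisfy
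$f_a(x(t))=0$ for all $a$. Then $\ord x_\alpha(t)\ge w_\alpha$ for all
$\alpha$.
\end{lem}

\begin{proof}
Assume $x(t)\ne0$ and let $\mu=\min_\alpha\ord x_\alpha/w_\alpha>0$. The
coefficients of $t^{\mu w_\alpha}$ in $x_\alpha(t)$ are the coordinates
of an $L$-point of $U$. Its $\alpha$-th coordinate vanishes unless
$\mu w_\alpha\in\ZZ$. So the point is fixed by the $\ell$-th roots of
unity, where $\ell$ is the denominator of $\mu$. The action being free,
$\mu$ is an integer.
\end{proof}

List the variables $x_{\alpha,j}$ with $0<j<w_\alpha$ in order of
non-decreasing slope $j/w_\alpha$. Treating them one at a time as in
sect.~\ref{free}, we obtain a chain of multi-indices from $\bone$ to
$\bw$. Consecutive members $\bm,\bm'$ are related by an exact sequence of
$F$-modules
\begin{equation}\label{step}
0\to F^{\bm}\to F^{\bm}[y^{-1}]\to F^{\bm'}\to0,
\end{equation}
where $y$ is the next variable on the list.

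\begin{lem}\label{acyclic}
The middle term of (\ref{step}) is acyclic. Hence for each $\bm$ in the
chain the connecting maps give an isomorphism
$H^{i-|\bm|}(F^{\bm})\simeq H^{i-N}(F^{\bone})$, which preserves charge
and weight.
\end{lem}

\begin{proof}
The ring $R=\C[x_{\alpha,j}:j\in\ZZ]$ commutes with $D$. It is enough to
show that $y$ acts locally nilpotently on $H^*(F^{\bm})$. Let $v$ be a
cocycle, and let $\mathfrak p\subset R$ be a prime ideal containing the
annihilator of its class.

Each $x_{\alpha,j}$ with $j\le0$ is nilpotent on $v$, so it lies in
$\mathfrak p$. All but finitely many of them kill $v$. Setting those to
zero turns each $f_{a,j}$ into a polynomial. Since
$f_{a,j}=[D,\xi_{a,j}]$, this polynomial kills the class of $v$ and so
lies in $\mathfrak p$. Therefore the series $\sum_jx_{\alpha,j}t^j$
satisfy the hypothesis of Lemma~\ref{order} over the field of fractions
of $R/\mathfrak p$, and $y\in\mathfrak p$. As $\mathfrak p$ was
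arbitrary, a power of $y$ kills the class of $v$.
\end{proof}

Call a graded complex {\em admissible} if in each charge its weights are
bounded below, and in each charge and weight its degrees are bounded. All
three terms of (\ref{step}) are admissible. Indeed, let $\mu$ be the
slope of $y$, and consider the grading
$\text{weight}-\mu\cdot\text{charge}$. It is non-negative on every
monomial in the even variables that occurs. Only finitely many monomials
in the odd variables lie below any given bound.

\subsection{Spectral flow}\label{flow}
Consider the vector
\begin{equation}\label{delta}
\delta=\prod_\alpha\prod_{0\le j<w_\alpha}x_{\alpha,j}^{-1}\;
\prod_a\prod_{0\le j<d_a}\xi_{a,j}\ \in K^{\bw}.
\end{equation}
It is killed by $x_{\alpha,j}$ for $j<w_\alpha$, by $p_{\alpha,j}$ for
$j\ge w_\alpha$, by $\xi_{a,j}$ for $j<d_a$, and by $\eta_{a,j}$ for
$j\ge d_a$. Adding $w_\alpha$ to the index $j$ of $x_{\alpha,j}$ and
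$p_{\alpha,j}$, and $d_a$ to that of $\xi_{a,j}$ and $\eta_{a,j}$,
defines an automorphism of $\mathfrak A$. It carries the annihilator of
$1\in F$ to that of $\delta$. So there is a linear isomorphism
\[
\tau:F\to F^{\bw},\qquad\tau(1)=\delta,
\]
compatible with this automorphism. The conjugation
$\tau^{-1}(\cdot)\tau$ multiplies $x_\alpha(z)$, $p_\alpha(z)$,
$\xi_a(z)$, $\eta_a(z)$ by $z^{w_\alpha}$, $z^{-w_\alpha}$, $z^{d_a}$,
$z^{-d_a}$ respectively. The $f_a$ being homogeneous, $\tau$ commutes
with $D$. From (\ref{delta}) one reads off the effect on gradings:
\begin{equation}\label{shift}
\tau(F^i_{k,j})=(F^{\bw})^{\,i-\sum d_a}_{\,k-\kappa,\ j+k+(r-\kappa)/2}.
\end{equation}

We will use Li's operator
\[
\Delta(z)=z^{J_{(0)}}\exp\Big(\sum_{l\ge1}\frac{J_{(l)}}{-l}(-z)^{-l}\Big).
\]
Both $\Delta(z)$ and its inverse map $F$ to $F[z^{\pm1}]$, and both
commute with $D$. By \cite{Li}, the formula $v\mapsto Y(\Delta(z)v,z)$
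defines a new $F$-module structure on $F$. (There $J$ is required to be
primary. This holds for the conformal vector that gives all the
generators weight $1/2$.) Two module structures that agree on generators
coincide, and so
\begin{equation}\label{li}
\tau^{-1}Y(v,z)\tau=Y(\Delta(z)v,z),\qquad v\in F.
\end{equation}
In particular
\begin{equation}\label{flowJ}
\tau^{-1}J(z)\tau=J(z)-\kappa/z .
\end{equation}
The formula
$T=\sum(j+1)x_{\alpha,j+1}p_{\alpha,j}+\sum(j+1)\xi_{a,j+1}\eta_{a,j}$
gives
\begin{equation}\label{flowT}
\tau^{-1}T\tau=T+J_{(-1)} .
\end{equation}

Let $V^\sigma$ be the space $V$ with the $V$-module structure
$v\mapsto Y(\Delta(z)v,z)$. By (\ref{li}), $\tau$ identifies $V^\sigma$
with $H^*(F^{\bw})$.

\begin{lem}\label{cyclic}
The $V$-module $V^\sigma$ is generated by $1$.
\end{lem}

\begin{proof}
Given $v\in V$, write $\Delta(z)^{-1}v=\sum z^lv_l$, a finite sum with
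$v_l\in V$. Then $\sum z^lY(\Delta(z)v_l,z)1=Y(v,z)1$, and the constant
term of the right-hand side is $v$.
\end{proof}

\section{Cohomology over the cone}

\subsection{The main result}
A map will be called $V$-linear if it commutes with the modes of
homogeneous elements of $V$ up to sign.

\begin{thm}\label{main}
(1) For any $r$ there is a long exact sequence of $V$-linear maps
\begin{equation}\label{les}
\cdots\to V^i\to H^i(U,\cD^{ch}_U)\to(V^\sigma)^{i+1-r}
\xrightarrow{\ \gamma\ }V^{i+1}\to\cdots .
\end{equation}
The first map preserves charge and weight. The second sends charge $k$
and weight $j$ to charge $k+\kappa$ and weight $j-k-(r+\kappa)/2$.

(2) If $X$ is Fano, then $\gamma=0$, and $V^i=0$ unless $0\le i\le s$.

(3) Let $S$ be the composite
$H^i(U,\cD^{ch}_U)\to V^{i+1-r}\to H^{i+1-r}(U,\cD^{ch}_U)$. Then
$S^2=0$, and $S$ is acyclic if and only if $X$ is Fano.
\end{thm}

We call $S$ the {\em instanton differential}.

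\begin{thm}\label{duality}
For any $r$ there are perfect pairings
\[
V^i_{k,\,j}\times V^{s-i}_{\kappa-r-k,\ j+k+(r-\kappa)/2}\to\C .
\]
In particular $V^s\ne0$, so the range in Theorem~\ref{main}(2) cannot be
narrowed.
\end{thm}

The Euler character of $V$ equals that of $F$. With
$\vartheta(y)=\prod_{j\ge0}(1-q^jy)(1-q^{j+1}y^{-1})$, it is
\[
\sum(-1)^i\dim V^i_{k,j}\,y^kq^j=
\frac{\prod_a\vartheta(y^{d_a})}{\prod_\alpha\vartheta(y^{w_\alpha})}.
\]

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

\subsubsection{The long exact sequence}
Cover $\C^N\setminus0$ by the affine open sets $x_\alpha\ne0$, and let
$\check C(\cF)$ be the total \v Cech complex. By
Proposition~\ref{sheaf}, its cohomology is $H^*(U,\cD^{ch}_U)$. Since $F$
is free over $\C[x_{1,0},\dots,x_{N,0}]$, we have an exact sequence of
$F$-modules
\begin{equation}\label{cech}
0\to F\to\bigoplus_\alpha F[x_{\alpha,0}^{-1}]\to\cdots\to
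F[x_{1,0}^{-1},\dots,x_{N,0}^{-1}]\to F^{\bone}\to0,
\end{equation}
whose inner terms form $\check C(\cF)$. It gives a long exact sequence
\[
\cdots\to V^i\to H^i(U,\cD^{ch}_U)\to H^{i+1-N}(F^{\bone})\to V^{i+1}\to\cdots .
\]
By Lemma~\ref{acyclic} and (\ref{shift}),
\[
H^{i+1-N}(F^{\bone})\simeq H^{i+1-|\bw|}(F^{\bw})\simeq(V^\sigma)^{i+1-r}.
\]
The modes of a cocycle of $F$ act on (\ref{step}) and (\ref{cech}) and
supercommute with $D$. So all the maps are $V$-linear. The statement
about gradings is the inverse of (\ref{shift}). This proves (1).

\subsubsection{Vanishing of $\gamma$}
By construction, $\gamma(1)\in V^r$ is obtained from the class of
$\delta$ by applying the connecting maps of the sequences (\ref{step})
and then that of (\ref{cech}). Each of these sequences contains an exact
sequence of subcomplexes, obtained by writing $K$ in place of $F$.
Moreover, $\delta$ lies in $K^{\bw}$. Connecting maps being natural,
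$\gamma(1)$ is in the image of $H^r(K)\to V^r$.

If $r>0$, then $H^r(K)=0$ by (\ref{connective}). Hence $\gamma(1)=0$, and
$\gamma=0$ by Lemma~\ref{cyclic}.

Now $V^i$ embeds in $H^i(U,\cD^{ch}_U)$, so it vanishes for $i<0$. It is
also a quotient of $H^{i+r-1}(U,\cD^{ch}_U)$. Each weight component of
$\cD^{ch}_U$ has a finite filtration with coherent quotients, and $\pi$
is affine. So the latter group vanishes for $i+r-1>n$, that is, for
$i>s$. This proves (2).

\subsubsection{The differential}
The equality $S^2=0$ follows from exactness of (\ref{les}). If $r>0$,
then by (2) the kernel and the image of $S$ are both equal to $V$. If
$r\le0$, then $S(1)=0$, while $1$ is not in the image of $S$ because
$H^{r-1}(U,\cD^{ch}_U)=0$. \qed

\begin{rem}\label{where}
The complete intersection hypothesis was used to extend $\cD^{ch}_U$
across the vertex by a complex $F$ with two properties: it has a spectral
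flow, and its commutative part has no positive degrees. For another Fano
cone, a free resolution of the coordinate ring has infinitely many
generators, and we do not know a substitute for $F$.
\end{rem}

\subsection{Proof of Theorem~\ref{duality}}
Regard $\mathfrak A$ as an ordinary associative algebra. It has an
anti-involution
\[
\omega:\quad x_{\alpha,j}\mapsto x_{\alpha,-j},\quad
p_{\alpha,j}\mapsto-p_{\alpha,-j},\quad
\xi_{a,j}\mapsto\xi_{a,-j},\quad
\eta_{a,j}\mapsto\eta_{a,-j},
\]
which formally fixes $D$. Make the graded dual of $F$ a left
$\mathfrak A$-module by means of $\omega$. Let $\epsilon$ be the
functional on $F$ that extracts the coefficient of the monomial
$\xi_{1,0}\cdots\xi_{M,0}$. It is killed by $x_{\alpha,j}$ for $j\le0$,
by $p_{\alpha,j}$ for $j\ge1$, by $\xi_{a,j}$ for $j<0$, and by
$\eta_{a,j}$ for $j\ge0$. These are the defining relations of the vector
$\prod x_{\alpha,0}^{-1}\in F^{\bone}$.

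We obtain a non-zero $\omega$-invariant pairing $F^{\bone}\times F\to\C$,
for which $D$ is self-adjoint. It is non-degenerate, because both modules
are irreducible. It pairs components of equal weight whose charges add up
to $-r$ and whose degrees add up to $-M$. These components are
finite-dimensional, so the pairing remains perfect on cohomology. By
Lemma~\ref{acyclic} and (\ref{shift}),
\[
V^i_{k,j}\simeq H^{i+r-N}(F^{\bone})_{k-\kappa,\ j+k+(r-\kappa)/2}.
\]
It remains to note that $-M-(i+r-N)=s-i$. \qed

\subsection{Products of projective spaces}
In this subsection only, let $X$ be a smooth complete intersection in
$\prod_{l=1}^\rho\PP^{N_l-1}$, $N_l\ge2$, where $f_a$ has degree
$d_{al}\ge0$ in the $l$-th group of variables. Let $U$ be the preimage of
$X$ in $W=\prod(\C^{N_l}\setminus0)$, and put $r_l=N_l-\sum_ad_{al}$.

The definitions of $F$, $K$, $V$ and $\cD^{ch}_U$ do not change. For
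$I\subset\{1,\dots,\rho\}$, let $\bone_I$ be the multi-index equal to $1$
on the groups $l\in I$ and to $0$ elsewhere. Section~\ref{flow} applies
to the action of $\C^*$ that scales these groups. It gives a vector
$\delta_I\in K^{\bone_I}$ and a twisted module
$V^{\sigma_I}\simeq H^*(F^{\bone_I})$, generated by the class of
$\delta_I$.

\begin{thm}\label{products}
Suppose that $r_l>0$ for all $l$. Then $H^*(U,\cD^{ch}_U)$ has a finite
filtration by $V$-submodules such that
\[
\operatorname{gr}H^i(U,\cD^{ch}_U)\simeq
\bigoplus_I(V^{\sigma_I})^{\,i-\sum_{l\in I}(r_l-1)}.
\]
\end{thm}

\begin{proof}
Consider the hypercohomology spectral sequence
$E_1^{pq}=H^q(W,\cF^p)$. By the K\"unneth formula,
$E_1=\oplus_IF^{\bone_I}$, where the $I$-th summand has
$q=\sum_{l\in I}(N_l-1)$. Hence $E_2$ is the right-hand side above. The
higher differentials are $V$-linear. So it suffices to show that each
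$\delta_I$ is a permanent cycle, and we may do this in the spectral
sequence of the subcomplex $\cK$. That spectral sequence is
multiplicative and $T$ acts on it, so its permanent cycles form a
$T$-stable subalgebra of $E_1$.

The class $\delta_{\{l\}}$ is restricted from the larger open set on
which only the $l$-th group of variables is required to be non-zero.
There the spectral sequence has two rows. The only possible differential
of $\delta_{\{l\}}$ lies in $H^{r_l}(K)=0$.

Now let $l\notin I$, $d_a=d_{al}$ and $d'_a=\sum_{l'\in I}d_{al'}$. We
have $e^{zT}\xi_{a,j}=\sum_h\binom hjz^{h-j}\xi_{a,h}$, and the matrix
$\binom{d'_a+h}{j}$, $0\le h,j<d_a$, has determinant $1$. Therefore
\[
e^{zT}(\xi_{a,0}\cdots\xi_{a,d_a-1})\cdot\xi_{a,0}\cdots\xi_{a,d'_a-1}
=\pm z^{d_ad'_a}\,\xi_{a,0}\cdots\xi_{a,d_a+d'_a-1}+O(z^{d_ad'_a+1}).
\]
The even factors of $\delta_{\{l\}}$ and $\delta_I$ multiply by the
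K\"unneth formula. So the lowest coefficient of
$(e^{zT}\delta_{\{l\}})\cdot\delta_I$ is $\pm\delta_{I\cup\{l\}}$.
Induction on $|I|$ finishes the proof.
\end{proof}

\section{Modules over a twisted CDO}

\subsection{Statements}\label{statements}
We return to the setting of sect.~\ref{ci}, and {\em assume that
$\kappa=0$ and $n\ge3$}. By Lemma~\ref{numerics}, $X$ is Fano, $s<r-1$
and $n\ge5$; also $r$ is even. The link of an isolated complete
intersection singularity of dimension $n+1$ is $(n-1)$-connected
\cite{H}. The Gysin sequence of $\pi$ then gives $b_2(X)=1$ and
$b_3(X)=0$. We will see that $X$ carries a CDO. It is therefore unique,
and sect.~\ref{tcdo} applies.

\begin{thm}\label{lefschetz}
Let $k\in\ZZ$ and $\chi(z)=k/z+\chi_{-1}+\chi_{-2}z+\cdots$. There are
isomorphisms
\[
S:H^{i+r-1}(X,\cO(k)^{ch}_\chi)\xrightarrow{\ \sim\ }
H^i(X,\cO(k)^{ch}_\chi),\qquad0\le i\le s,
\]
and all other cohomology groups vanish. For $\chi=k/z$ the map $S$ lowers
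weight by $k+r/2$, so that
\[
\Eu(\cO(k)^{ch})=(1-q^{k+r/2})
\sum_{i=0}^s\sum_{j\ge0}(-1)^iq^j\dim H^i(X,\cO(k)^{ch})_j .
\]
\end{thm}

\begin{thm}\label{algebra}
The subspace $A=H^{\le s}(X,\cD^{ch}_X)$ is a vertex subalgebra. There is
a central class $\theta$ of degree $r-1$ and weight $r/2$, with
$T\theta=0$, such that
\[
H^*(X,\cD^{ch}_X)=A\otimes\Lambda[\theta]
\]
as a vertex algebra. The derivations of degree $1-r$ and weight $-r/2$
are exactly the multiples of $\partial/\partial\theta$, and each non-zero
one is acyclic.
\end{thm}

Since $2r-1>n$, there is no room for operators of degree $1-2r$,
$1-3r,\dots$, which would correspond to curves of higher degree.

\begin{thm}\label{kodaira}
Let $j_0=(n+1+e_2)/8$. Then $H^*(X,\cO(-r/2)^{ch})_j=0$ for $j<j_0$. If
all $w_\alpha$ and $d_a$ are odd, then in weight $j_0=(n+1)/8$ the groups
$H^{s/2}$ and $H^{s/2+r-1}$ are one-dimensional and the others vanish.
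\end{thm}

\subsection{Proofs}

\subsubsection{From the cone to $X$}\label{descent}
For the moment let $\kappa$ be arbitrary. Decompose
$\pi_*\cD^{ch}_U=\oplus_k\cE_k$ by charge, and let $\cN_k\subset\cE_k$ be
the joint kernel of the $J_{(l)}$, $l>0$. Then $\cN_0$, the commutant of
$J$, is a sheaf of vertex algebras on $X$. Each $\cN_k$ is a module over
it, with top component $\cO(k)$.

Let $u$ trivialize $\cO(1)$ over a small affine open set $X_0$, so that
$\pi^{-1}X_0=X_0\times\C^*$. Put $\phi=u^{-1}Tu$. This is a closed
$1$-form, so $\phi_{(0)}=0$. Also $\phi_{(1)}\phi=0$ and $J_{(1)}\phi=1$.
Thus $J$ and $\phi$ generate a non-degenerate Heisenberg algebra of rank
$2$. Weights being non-negative, it follows that
\begin{equation}\label{fock}
\cE_k|_{X_0}=\C[J_{(-l)},\phi_{(-l)}:l>0]\otimes\cC_k,
\end{equation}
where $\cC_k$ is the joint kernel of the positive modes of $J$ and
$\phi$.

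In weight $1$, formula (\ref{fock}) shows that $\cC_0$ contains
$\Omega^1_{X_0}$ and a lift of every vector field on $X_0$. A frame of
such elements, together with $J$ and $\phi$, is a frame for the weight
$1$ component of $\cD^{ch}_U$. Compare the resulting
Poincar\'e--Birkhoff--Witt basis with (\ref{fock}). We find that $\cC_0$
is a CDO on $X_0$, and that $\cC_k$ is generated over $\cC_0$ by $u^k$.

\begin{lem}\label{identify}
Under the assumptions of sect.~\ref{statements}, the quotient of $\cN_0$
by the ideal generated by $J$ is a CDO on $X$, and $\cN_0$ is its
universal TCDO, with $\lambda=J$. Furthermore,
\[
\cO(k)^{ch}_\chi=\cN_k\Big/\sum_{l>0}(J_{(-l)}-\chi_{-l})\cN_k .
\]
\end{lem}

\begin{proof}
When $\kappa=0$, the operator $J_{(l)}$, $l>0$, acts on (\ref{fock}) as
$l\,\partial/\partial\phi_{(-l)}$. Hence
$\cN_k|_{X_0}=\C[J_{(-l)}:l>0]\otimes\cC_k$, and $J$ is central in
$\cN_0$. Replacing $u$ with $gu$ adds $d\log g$ to $\phi$. A lift
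$\zeta\in\cC_0$ of a vector field must then be replaced with
$\zeta-\zeta(\log g)J$, which is (\ref{gluing}). Finally, the displayed
quotient has central character $\chi$ and is generated by its top
component $\cO(k)$.
\end{proof}

\begin{rem}
If $\kappa\ne0$, then $\cN_0$ is locally the tensor product of a CDO and
the Heisenberg algebra generated by $J+\kappa\phi$. It is thus a TCDO
whose twisting field is no longer central, cf.~\cite{C}. In this case
passing to the joint kernel of the $J_{(l)}$, $l>0$, is an exact functor,
and by (\ref{flowJ}) it commutes with $\tau$. Let $A_k$ be this kernel in
the charge $k$ part of $V$. For Fano $X$, Theorem~\ref{main} gives exact
sequences
\[
0\to A^i_k\to H^i(X,\cN_k)\to A^{i+1-r}_{k+\kappa}\to0 .
\]
For $\kappa=0$ the functor is not exact, and we need its derived version.
\end{rem}

\subsubsection{Proof of Theorem~\ref{lefschetz}}
Let $b_l,c_l$, $l>0$, be odd variables of weight $l$ and of degrees $-1$
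and $1$. Let $P$ be an admissible complex on which the commuting
operators $J_{(l)}$ act, and let $P_k$ be its part of charge $k$. Form
the BRST complex
\[
B_\chi(P)=P_k\otimes\Lambda[b_l,c_l:l>0]
\]
with the differential
\[
D+\sum_{l>0}c_lJ_{(l)}
+\sum_{l>0}(J_{(-l)}-\chi_{-l})\frac{\partial}{\partial b_l}.
\]
It is the union of the bounded subcomplexes of total weight $\le j$, and
the associated graded complex is $B_{k/z}(P)$. It follows that the exact
functor $B_\chi$ takes acyclic complexes to acyclic ones.

Apply it first to the sheaf $\pi_*\cD^{ch}_U$. By (\ref{fock}), the
result is locally the tensor product of $\cC_k$, the de Rham complex in
the variables $\phi_{(-l)}$, and the Koszul complex of the elements
$J_{(-l)}-\chi_{-l}$. By Lemma~\ref{identify}, its only cohomology sheaf
is $\cO(k)^{ch}_\chi$, in degree $0$, and the same is true for each term
of the weight filtration.

Next, truncation at degree $0$ connects $\check C(\cF)$ with the \v Cech
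complex of $\cD^{ch}_U$ by quasi-isomorphisms that commute with $J(z)$.
Hence $B_\chi(\check C(\cF))$ computes $H^*(X,\cO(k)^{ch}_\chi)$.

By (\ref{flowJ}), $\tau$ commutes with $J(z)$. So we may apply $B_\chi$
to (\ref{step}), (\ref{cech}) and $\tau$. With
$A_\chi=H^*(B_\chi(F))$, we obtain a long exact sequence
\begin{equation}\label{lesX}
\cdots\to A^i_\chi\to H^i(X,\cO(k)^{ch}_\chi)\to A^{i+1-r}_\chi
\xrightarrow{\ \gamma\ }A^{i+1}_\chi\to\cdots .
\end{equation}
We claim that $A^i_\chi=0$ unless $0\le i\le s$. Thanks to the weight
filtration, it is enough to treat $\chi=k/z$. In this case everything is
graded, and by (\ref{shift}) $\gamma$ raises weight by $k+r/2$.

The cohomology of $X$ lies in degrees $0,\dots,n$. So
$\gamma:A^i_\chi\to A^{i+r}_\chi$ is injective for $i>s$, and
$\gamma:A^{i-r}_\chi\to A^i_\chi$ is surjective for $i<0$. Suppose there
is a non-zero class of weight $j$ and degree $i\notin[0,s]$. Then, for
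one choice of sign and all $h\ge0$, there are non-zero classes of degree
$i\pm hr$ and weight $j\pm h(k+r/2)$.

However, a monomial of $B_\chi(F)$ of degree $\pm t$ contains at least
$t$ distinct odd variables. There are at most $2M+2$ odd variables of
each weight, and no variable has negative weight. So the weight of such a
monomial grows at least quadratically in $t$. This is a contradiction for
large $h$, and the claim is proved.

Since $s<r-1$, the sequence (\ref{lesX}) now says that
\[
H^i(X,\cO(k)^{ch}_\chi)\simeq A^i_\chi\simeq
H^{i+r-1}(X,\cO(k)^{ch}_\chi),\qquad0\le i\le s,
\]
and that there is no other cohomology. The formula for the Euler
character follows because $r-1$ is odd. \qed

\subsubsection{Proof of Theorem~\ref{algebra}}
Take $\chi=0$. The complex $B_0(F)$ is the relative BRST complex of the
current $J$, so it is a differential graded vertex algebra. Its
localization is a sheaf of such algebras whose only cohomology is
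$\cD^{ch}_X$. Hence the first map in (\ref{lesX}) is a homomorphism of
vertex algebras. It is an isomorphism onto $A$, and we identify its
source with $A$.

As in sect.~\ref{proofmain}, the second map in (\ref{lesX}) is $A$-linear
if the action on its target is twisted by $\Delta(z)$. By (\ref{flowT}),
it carries $T$ to $T+J_{(-1)}$. Now $J_{(0)}$ is zero on $B_0(F)$. For
$l>0$, the operators $J_{(l)}$ and $J_{(-l)}$ are homotopic to zero, by
means of $\partial/\partial c_l$ and $b_l$. So $\Delta(z)$ is the
identity on $A$, and $J_{(-1)}$ is zero.

Thus $H^{\ge r-1}(X,\cD^{ch}_X)$ is isomorphic to $A$ as an $A$-module,
compatibly with $T$. Let $\theta$ correspond to $1$. It has degree $r-1$
and weight $r/2$, and $T\theta=0$. For $v\in A$ we have $v_{(l)}\theta=0$
when $l\ge0$, and $v\mapsto v_{(-1)}\theta$ is a bijection of $A$ onto
$H^{\ge r-1}$. All products of two classes in $H^{\ge r-1}$ vanish,
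because $2(r-1)>n$. This proves the decomposition.

A derivation of degree $1-r$ kills $A$ for reasons of degree. If it has
weight $-r/2$, it sends $\theta$ into $H^0(X,\cO_X)=\C$. So it is a
multiple of $\partial/\partial\theta$, which is evidently an acyclic
derivation. \qed

\subsubsection{Proof of Theorem~\ref{kodaira}}
The idea is to stop the spectral flow halfway. The multi-index
$m_\alpha=\lceil w_\alpha/2\rceil$ belongs to the chain of
sect.~\ref{arcs}. In charge $-r/2$ the map $\tau$ preserves weight. So
Lemma~\ref{acyclic} and (\ref{shift}) give
\begin{equation}\label{half}
V^i_{-r/2,\,j}\simeq H^{i+r-|\bm|}(F^{\bm})_{-r/2,\,j}.
\end{equation}
The module $F^{\bm}$ is freely generated from the vector
\[
\delta'=\prod_\alpha\prod_{0\le j<w_\alpha/2}x_{\alpha,j}^{-1}\;
\prod_a\prod_{0\le j<d_a/2}\xi_{a,j}
\]
by the operators
\[
x_{\alpha,j}\ (j\ge w_\alpha/2),\quad p_{\alpha,j}\ (j<w_\alpha/2),\quad
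\xi_{a,j}\ (j\ge d_a/2),\quad\eta_{a,j}\ (j<d_a/2).
\]
None of these lowers the grading
$E=\text{weight}-\frac12\,\text{charge}$. The sum
$\sum_{0\le j<d/2}(d/2-j)$ equals $(d^2+2d)/8$ for even $d$ and
$(d^2+2d+1)/8$ for odd $d$. The number of odd $w_\alpha$ exceeds the
number of odd $d_a$ by $n+1+e_2$. Therefore
\[
E(\delta')=\frac{\kappa+2r+n+1+e_2}{8}=\frac r4+j_0 .
\]
A vector of charge $-r/2$ and weight $j$ has $E=j+r/4$. So (\ref{half})
vanishes for $j<j_0$.

Let $\chi=-r/(2z)$. The variables $b_l,c_l$ have positive weights. Hence
$A_\chi$ vanishes in weights below $j_0$, and in weight $j_0$ it equals
$V_{-r/2,\,j_0}$. The first assertion now follows from the proof of
Theorem~\ref{lefschetz}.

If all $w_\alpha$ and $d_a$ are odd, each of the operators above strictly
raises $E$. The vector $\delta'$ has charge $-(\kappa+r)/2=-r/2$. So it
spans the whole complex $(F^{\bm})_{-r/2,\,j_0}$. Its degree is
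$-\sum(d_a+1)/2$, and by (\ref{half}) this corresponds to $i=s/2$. \qed

\section{Examples}

\subsection{The conic}
Here $N=3$, $M=1$, $r=s=1$ and $\kappa=-1$. Theorem~\ref{main} gives
\[
0\to V^i\to H^i(U,\cD^{ch}_U)\to(V^\sigma)^i\to0,\qquad i=0,1 .
\]
The generator of $V^\sigma$ is the image of a section of charge $1$ and
weight $1$, and in this bidegree the quotient is one-dimensional. The
form (\ref{conic}) is such a section. It does not lie in $V$, because it
is $SO_3$-invariant, whereas
$F^0_{1,1}\simeq\C^3\oplus\C^3\oplus(\operatorname{Sym}^2\C^3\otimes\C^3)$
contains no invariants. By Lemma~\ref{cyclic}, $1$ and $\theta$ generate
$H^*(U,\cD^{ch}_U)$ over $V$, as stated in the introduction.

\subsection{Hypersurfaces with $p_1=0$}
Let $X\subset\PP^{d^2-1}$ be any smooth hypersurface of degree $d\ge3$.
Then $r=d(d-1)$ and $s=d-1$. The cohomology of each $\cO(k)^{ch}_\chi$
lies in the first $d$ and the last $d$ of the degrees $0,\dots,d^2-2$,
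and the two parts are isomorphic. The chiralization of $K_X^{1/2}$ has no
cohomology in weights below $d^2/8$ if $d$ is even, and below $(d^2-1)/8$
if $d$ is odd.

For a cubic sevenfold the latter bound is $1$. The two lines in
Theorem~\ref{kodaira} lie in $H^1$ and $H^6$, and $S$ identifies them. So
the Witten genus vanishes although the cohomology does not, in contrast
with the case of $\cO(-1)^{ch}$ on $\PP^1$ \cite[Theorem~6.2]{ACM}.

The cancellation is not equivariant. Let $X$ be the Fermat cubic
sevenfold, and let $g$ multiply $x_1$ by a primitive cube root of unity
$\varepsilon$. By (\ref{delta}), $g\delta=\varepsilon^{-1}\delta$. Hence
$S$ commutes with $g$ only up to the factor $\varepsilon^{\pm1}$. The
eigenvalues of $g$ on the two lines are therefore different, and the
$g$-equivariant Euler character of $\cO(-3)^{ch}$ is not zero.

\end{document}
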